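\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\widetilde G}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{On finite braces and pre-Lie rings\\ of arbitrary nilpotency index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
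For a prime $p\geq 5$ we construct a functorial bijection between braces and left nilpotent pre-Lie rings of cardinality $p^{n}$ whose additive group has rank less than $p/3$. Neither $n$ nor the nilpotency index is restricted. The bijection also holds in arbitrary rank under an Engel condition of degree less than $p/4$. For $p\geq 7$, no correspondence of this kind exists once the rank may reach $(p+5)/3$. As an application we count Hopf-Galois structures of abelian type in terms of pre-Lie rings.
\end{abstract}

\section{Introduction}

Rump \cite{Rump} proposed that Lazard's correspondence should have an analogue relating braces to pre-Lie rings with the same additive group. Smoktunowicz \cite[Theorem 1]{passage} proved this for strongly nilpotent braces of cardinality $p^{n}$ and nilpotency index $k$, when $n+1<p$ and $k<p$. The brace attached to a pre-Lie ring is its group of flows \cite{AG}. Trappeniers \cite{T} then removed the assumption of right nilpotency and extended the result to skew braces. For braces and pre-Lie rings of $p$-power order, his theorem gives a bijection whenever the left series satisfies $A^{p}=0$.

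The condition $A^{p}=0$ allows the exponential series to be cut off before $p$ appears in a denominator. For a fixed $p$ it can fail even when the additive group is cyclic. The general results we know of beyond this range describe a quotient of the brace. Extending the method of Shalev and Smoktunowicz \cite{SS}, Smoktunowicz \cite{nonLazard} showed that if $p^{k(p-1)}A=0$ and $A$ satisfies a slightly stronger form of condition (E) below, then $A/\ann(p^{4k})$ can be recovered from a pre-Lie ring on $A/\ann(p^{2k})$; see also \cite{outside}. Here $\ann(p^{i})=\{a\in A:p^{i}a=0\}$. That paper also asks whether an Engel condition can replace the bound on the nilpotency index in Lazard's correspondence.

In this paper we obtain a bijection outside the range $A^{p}=0$, without passing to a quotient. Put
\[r=\Big\lfloor \frac{p-1}{4}\Big\rfloor .\]
Let $A$ be a brace or a pre-Lie ring of $p$-power order, and let $\ell_{a}$ denote the map $b\mapsto a*b$ or $b\mapsto a\cdot b$, respectively. We consider two conditions.
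\begin{itemize}
\item[(R)] The group $(A,+)$ has rank (minimal number of generators) less than $p/3$.
\item[(E)] For every $a\in A$ we have $\ell_{a}^{\,r}(A)\subseteq pA$ and $\ell_{a}^{\,r}(\ann(p))=0$.
\end{itemize}
Condition (R) places no restriction on the multiplication, and (E) places none on the additive group. The following is the main theorem.

\begin{theorem}\label{main}
Let $p\geq5$ be a prime and let $n$ be arbitrary. There is a bijection, leaving the additive group unchanged, between the braces of cardinality $p^{n}$ which satisfy {\rm (R)} or {\rm (E)} and the left nilpotent pre-Lie rings of cardinality $p^{n}$ which satisfy {\rm (R)} or {\rm (E)}. It has the following properties.
\begin{enumerate}
\item Each of the two conditions is preserved. A map between two such braces, of any orders, is a homomorphism if and only if it is a homomorphism of the corresponding pre-Lie rings.
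\item A brace and its pre-Lie ring have the same left series $A^{i}$.
\item Under {\rm (R)} they also have the same left ideals, the same ideals, and the same series $A^{(i)}$ and $A^{[i]}$. In particular, for all $n$ and $k$, strongly nilpotent braces of index $k$ correspond to nilpotent pre-Lie rings of index $k$.
\end{enumerate}
\end{theorem}

By (2), our bijection restricts to the objects with $A^{p}\neq0$. Using Trappeniers' bijection for the objects with $A^{p}=0$, we obtain one statement which contains the correspondence of \cite{passage} and the correspondence of \cite{T} for finite braces.

\begin{corollary}
For $p\geq5$ and every $n$ there is a bijection, compatible with isomorphisms, between the braces and the left nilpotent pre-Lie rings of cardinality $p^{n}$ which satisfy at least one of {\rm (R)}, {\rm (E)} and $A^{p}=0$.
\end{corollary}

Our second result shows that the constant $1/3$ in (R) is best possible. The correspondence of Theorem \ref{main} has both of the properties (a) and (b) below.

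\begin{theorem}\label{sharp}
Let $p\geq7$ be a prime and let $d\geq (p+5)/3$ be an integer. It is impossible to assign to every left nilpotent pre-Lie ring of $p$-power order and additive rank at most $d$ a brace with the same addition, in such a way that
\begin{itemize}
\item[(a)] every homomorphism of pre-Lie rings is a homomorphism of braces, and
\item[(b)] $a*b=a\cdot b$ whenever the pre-Lie ring satisfies $A^{[3]}=0$.
\end{itemize}
\end{theorem}

For each $p\geq 7$ this leaves at most two ranks undecided.

\begin{question}
Is there a functorial correspondence in the ranks $d$ with $p<3d<p+5$?
\end{question}

As in \cite{Rump,DB,T}, we regard a brace as a group of affine maps and a pre-Lie ring as a Lie ring of affine maps. We then take all lifts of these maps to a free $\Z_{p}$-module, where division by $p$ is unambiguous. Under (R) the lifts are covered by the theory of saturable groups \cite{La65,GS}. Under (E) we need an integrality theorem for the Baker-Campbell-Hausdorff series which assumes only an Engel identity modulo $p$ (Theorem \ref{bch}).

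\section{Background information}

A \emph{brace} is an abelian group $(A,+)$ with a second group operation $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$. We write $\lambda_{a}(b)=a\circ b-a$ and $a*b=\lambda_{a}(b)-b$. A \emph{pre-Lie ring} is an abelian group with a biadditive product for which $(a\cdot b)\cdot c-a\cdot(b\cdot c)$ is symmetric in $a$ and $b$.

For additive subgroups $I,J$ of a brace, $I*J$ is the additive subgroup generated by the elements $a*b$ with $a\in I$, $b\in J$. We call $I$ a \emph{left ideal} if $A*I\subseteq I$, and an \emph{ideal} if also $I*A\subseteq I$. Starting from $A^{1}=A^{(1)}=A^{[1]}=A$, put
\[A^{i+1}=A*A^{i},\qquad A^{(i+1)}=A^{(i)}*A,\qquad A^{[i+1]}=\sum_{j=1}^{i}A^{[j]}*A^{[i+1-j]}.\]
The brace is left, right or strongly nilpotent when the respective series reaches $0$. The least $k$ with $A^{[k]}=0$ is its nilpotency index. The same definitions, with $\cdot$ in place of $*$, apply to pre-Lie rings. In both settings the terms of the three series are left ideals, and every brace of prime power order is left nilpotent; see \cite{rump,passage}.

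\medskip
\noindent{\bf The affine description.} For a finite abelian $p$-group $A$, let $\hat A=A\oplus\Z_{p}1$, and regard $\Hom(\hat A,A)$ as a ring of operators on $\hat A$.

A pre-Lie product gives operators $L_{a}$ with $L_{a}(1)=a$ and $L_{a}(b)=a\cdot b$. The pre-Lie identity says that $[L_{a},L_{b}]=L_{a\cdot b-b\cdot a}$. Thus pre-Lie products on $A$ are the same as Lie subrings of $\Hom(\hat A,A)$ which are mapped bijectively onto $A$ by $x\mapsto x(1)$.

A brace gives operators $g_{a}$ with $g_{a}(1)=1+a$ and $g_{a}(b)=\lambda_{a}(b)$, and $g_{a}g_{b}=g_{a\circ b}$. Thus braces on $A$ are the same as groups of invertible operators in $1+\Hom(\hat A,A)$ acting regularly on $1+A$.

\medskip
\noindent{\bf Facts from $p$-adic Lie theory.} From now on $p\geq5$, and $v$ is the $p$-adic valuation. We use repeatedly that $v((k+1)!)\leq\lfloor k/(p-1)\rfloor$. A \emph{lattice} is a free $\Z_{p}$-module of finite rank. The maps $x\mapsto e^{x}-1$ and $x\mapsto\log(1+x)$ are mutually inverse on the matrices over $\Q_{p}$ whose eigenvalues have valuation greater than $1/(p-1)$. If $x$ is such a matrix, then so is $\ad x$, and $e^{\ad x}$ is conjugation by $e^{x}$. We put
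\[U(t)=\frac{e^{t}-1}{t}=\sum_{k\geq0}\frac{t^{k}}{(k+1)!},\qquad V(t)=\frac{\log(1+t)}{t}=\sum_{k\geq0}\frac{(-t)^{k}}{k+1}.\]

Let $C(X,Y)=\log(e^{X}e^{Y})=\sum_{n\geq1}C_{n}(X,Y)$ be the Baker-Campbell-Hausdorff series, with $C_{n}$ homogeneous of degree $n$. The lower central series of a group or Lie ring is denoted by $\gamma_{i}$, and $\Gamma^{m}$ is the closed subgroup of $\Gamma$ generated by the $m$th powers. We quote two results.

\begin{itemize}
\item[(F1)] $p^{\lfloor (n-1)/(p-1)\rfloor}C_{n}$ is a $\Z_{p}$-linear combination of Lie monomials of length $n$ (\cite{La65}; \cite[Chapter II, \S8]{Bou}).
\item[(F2)] A finitely generated torsion-free pro-$p$ group $\Gamma$ with $\gamma_{p-1}(\Gamma)\subseteq\Gamma^{p}$ is saturable (\cite{GS}; see \cite[Theorem 2.2 and Case 1 in the proof of Proposition 4.1]{GK}). Hence $\Gamma$ is a Lie lattice, with powers as scalar multiples and with
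\[g+h=\lim_{i\to\infty}(g^{p^{i}}h^{p^{i}})^{p^{-i}},\qquad [g,h]_{\rm Lie}=\lim_{i\to\infty}[g^{p^{i}},h^{p^{i}}]^{p^{-2i}}\]
(\cite[IV (3.2.6)]{La65}).
\end{itemize}

\section{Exponentials on a finite abelian group}

{\bf Notation 1.} Let $A$ be a finite abelian $p$-group of rank $d$. Write $A=F/N$, where $F$ is a lattice of rank $d$; then $N\subseteq pF$. Put $\hat F=F\oplus\Z_{p}1$ and, inside $\End(\hat F)$,
\[\E=\Hom(\hat F,F),\qquad \R=\{x\in\E: xN\subseteq N\},\qquad K=\Hom(\hat F,N).\]
Then $K$ is an ideal of the ring $\R$, and $\R/K=\Hom(\hat A,A)$. Moreover $K\subseteq p\E$ and $K^{2}\subseteq pK$. There are isomorphisms of $\R$-modules $F/pF\cong A/pA$ and $N/pN\cong\ann(p)$, the second induced by $b\mapsto p^{-1}b+N$.

We call $x\in\R$ \emph{$m$-small} if $x^{m}F\subseteq pF$ and $x^{m}N\subseteq pN$. Equivalently, $x^{m}A\subseteq pA$ and $x^{m}\ann(p)=0$, so the term also applies to elements of $\Hom(\hat A,A)$. \emph{Small} means $\rho$-small, where $\rho=\lfloor (p-1)/3\rfloor$.

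Condition (E) says that all the operators $L_{a}$, or all the operators $g_{a}-1$, are $r$-small. In a left nilpotent structure of rank $d$ they are always $d$-small. Hence they are small under either hypothesis of Theorem \ref{main}.

\begin{lemma}\label{series}
Let $x$ be an endomorphism of a lattice $J$ with $x^{\rho}J\subseteq pJ$. Then $U(x)$ and $V(x)$ converge to automorphisms of $J$, and all their terms of degree at least $\rho$ lie in $p\End(J)$.
\end{lemma}
\begin{proof}
The term of degree $k$ has valuation at least $\lfloor k/\rho\rfloor-\lfloor k/(p-1)\rfloor$. As $3\rho\leq p-1$, this is nonnegative, positive for $k\geq\rho$, and tends to infinity. Both sums are unipotent modulo $p$.
\end{proof}

Let $x\in\R$ be small. By Lemma \ref{series}, applied to $F$ and $N$, the operators $e^{x}-1=U(x)x$ and $\log(1+x)=V(x)x$ belong to $\R$, and each is $m$-small exactly when $x$ is. So $x\mapsto e^{x}-1$ and $x\mapsto\log(1+x)$ are mutually inverse permutations of the set of small elements. Furthermore,
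\begin{equation}\label{value}
(e^{x}-1)(1)\in J\iff x(1)\in J,\qquad\text{for } J=N \text{ and for } J=pF.
\end{equation}

Next we show that these maps descend to $A$. That conditions on both $A/pA$ and $\ann(p)$ allow a high power of an operator to be divided by $p$ was observed in \cite{nonLazard,outside}.

\begin{proposition}\label{natural}
The maps $\exp$ and $\log$ induce mutually inverse bijections $\Exp$ and $\Log$ between the small elements of $\Hom(\hat A,A)$ and the operators $1+x$ with $x\in\Hom(\hat A,A)$ small. They do not depend on the presentation $F/N$.

Let $\varphi:A\to A'$ be additive, extended by $\varphi(1)=1$, and let $x$ and $x'$ be small operators for $A$ and $A'$. Then $\varphi x=x'\varphi$ if and only if $\varphi\Exp(x)=\Exp(x')\varphi$.
\end{proposition}
\begin{proof}
Let $A'=F'/N'$ and $K'=\Hom(\hat F,N')$. Choose lifts of $\varphi,x,x'$, denoted by the same letters, and suppose that $\kappa=\varphi x-x'\varphi\in K'$. Then
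\[\varphi x^{k}-x'^{k}\varphi=\sum_{i+j=k-1}x'^{i}\kappa x^{j}.\]
Each summand lies in $K'$, and its valuation in this lattice is at least
\[\Big\lfloor\frac i\rho\Big\rfloor+\Big\lfloor\frac{j-1}\rho\Big\rfloor\geq\frac k\rho-2\geq\frac{3k}{p-1}-2.\]
For $k\geq p$ this is at least $k/(p-1)\geq v(k!)\geq v(k)$. For $k<p$ the denominators are units. Therefore both $\varphi e^{x}-e^{x'}\varphi$ and $\varphi\log(1+x)-\log(1+x')\varphi$ lie in $K'$.

When $\varphi$ is the identity of $A$, this gives independence of the lift and of the presentation. The remaining assertions follow at once.
\end{proof}

In particular $\exp K=1+K$. The series for the logarithm shows that $\log(1+pK)\subseteq pK$, so every element of $1+pK$ is the $p$th power of an element of $1+K$.

For small $x\in\R$ we write $u_{x}=e^{\ad x}-1$, so that $u_{x}(y)=e^{x}ye^{-x}-y$.

\begin{lemma}\label{adj}
Let $x\in\R$ be $r$-small.
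\begin{enumerate}
\item Both $(\ad x)^{2r}$ and $u_{x}^{2r}$ map $\E$ into $p\E$ and $K$ into $pK$.
\item If $x$ lies in a submodule $S\subseteq\R$ consisting of $r$-small elements, then $(\ad x)^{2r-1}S\subseteq p\E$.
\item Let $B\subseteq\E$ be a lattice with $u_{x}B\subseteq B$. Suppose either that $p\E\subseteq B$, or that $K\subseteq B$ and $u_{x}^{2r}B\subseteq pB+K$. Then $[x,B]\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $(\ad x)^{2r}y$ is an integral combination of products $x^{i}yx^{j}$ with $i\geq r$ or $j\geq r+1$, and $x^{r+1}\hat F\subseteq pF$. This proves the claim for $\ad x$. For $g=e^{x}$ we have $u_{x}^{k}(y)=\big((\ad(g-1))^{k}y\big)g^{-k}$, and $g-1$ is $r$-small.

(2) Let $y\in S$. On $F/pF$ we have $(x+ty)^{r}=0$ for all $t\in\F_{p}$. Since $r<p$, the coefficient of $t$ vanishes. Multiplying it on the left by $x^{r-1}$ gives $x^{r-1}yx^{r-1}F\subseteq pF$, and so $x^{r-1}yx^{r}\in p\E$. Every other product $x^{i}yx^{j}$ with $i+j=2r-1$ has $i\geq r$ or $j\geq r+1$.

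(3) In both cases (1) gives $u_{x}^{4r}B\subseteq pB$. As $4r\leq p-1$, every term of the convergent series $\ad x=\log(1+u_{x})$ preserves $B$.
\end{proof}

\section{The Baker-Campbell-Hausdorff series under an Engel condition}

{\bf Notation 2.} Let $\g$ be a Lie lattice with basis $(b_{i})$, and put $X=\sum\xi_{i}b_{i}$ and $Y=\sum\eta_{i}b_{i}$, with commuting indeterminates $\xi_{i},\eta_{i}$. Then $C(X,Y)$ is a power series in $\xi,\eta$ with coefficients in $\Q_{p}\g$. We call $\g$ \emph{integrable} if these coefficients lie in $\g$ and tend to $0$.

\medskip
For $M=\g$, the next theorem says that $\g$ is integrable whenever $\g/p\g$ satisfies the Engel identity of degree $(p-1)/2$. Step 3 of its proof uses the standard device, going back to Lazard's work on formal groups \cite{La55}, of regarding the lowest obstruction as a cocycle.

\begin{theorem}\label{bch}
Let $s=(p-1)/2$. Let $\g$ and $M$ be lattices in a Lie algebra over $\Q_{p}$ such that $pM\subseteq\g\subseteq M$, $[\g,\g]\subseteq\g$ and $[\g,M]\subseteq M$. If $(\ad x)^{s}M\subseteq pM$ for every $x\in\g$, then $\g$ is integrable.
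\end{theorem}
\begin{proof}
Valuations are taken with respect to $M$ and $\End(M)$. A polynomial of degree less than $p$ over $\F_{p}$ which vanishes at every point is zero. Hence all coefficients of $(\ad X)^{s}$ are divisible by $p$. By substitution the same holds for $(\ad Z)^{s}$, where $Z$ is any polynomial with coefficients in $\g$.

\medskip
\noindent\emph{Step 1. The series $e^{\ad X}Y$ and $U(-\ad X)^{-1}Y$ have coefficients in $\g$.}

Both have the form $\sum a_{k}(\ad X)^{k}Y$ with $v(a_{k})\geq-k/(p-1)$, because this bound survives the inversion of a series with constant term $1$. The terms with $k<p-1$ have coefficients in $\g$. For $k\geq p-1=2s$ the coefficients have valuation at least $\lfloor k/s\rfloor-\lfloor k/(2s)\rfloor\geq1$, so they lie in $pM\subseteq\g$.

\medskip
\noindent\emph{Step 2. Suppose that $C_{1},\ldots,C_{n-1}$ have coefficients in $\g$. Then so does the part of $C_{n}$ of degree $j$ in $\xi$, for every $j\geq p(p+1)/2$.}

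Put $h=e^{\ad X}e^{\ad Y}-1$. Differentiating $e^{C(tX,Y)}=e^{tX}e^{Y}$ at $t=1$ gives the classical formula
\begin{equation}\label{euler}
\sum_{i}\xi_{i}\frac{\partial}{\partial\xi_{i}}C(X,Y)=V(h)X=\sum_{k\geq0}\frac{(-h)^{k}}{k+1}X.
\end{equation}
We bound in two ways the coefficients of $h^{k}$ which have total degree $n-1$ and degree $j-1$ in $\xi$.

Up to degree $n-1$, the series $h$ agrees with $(\ad Z)U(\ad Z)$, where $Z=C_{1}+\cdots+C_{n-1}$. Since $\lfloor i/s\rfloor\geq v((i+1)!)$, the series $U(\ad Z)$ has coefficients in $\End(M)$. So the coefficients in question have valuation at least $\lfloor k/s\rfloor$.

Next, if $q=\lfloor i/s\rfloor$, the coefficients of $(\ad X)^{i}/i!$ have valuation at least $q-\lfloor q/2\rfloor\geq(i-s+1)/(2s)$. As $e^{\ad Y}$ is integral, the same bound holds for the coefficients of $h$ of degree $i$ in $\xi$. Multiplying $k$ such factors, and combining the two bounds, we find that the coefficients in question have valuation at least
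\begin{equation}\label{nu}
\nu(j,k)=\max\Big\{\Big\lfloor\frac ks\Big\rfloor,\ \frac{j-1-k(s-1)}{2s}\Big\}.
\end{equation}
This holds for every $j\geq 1$.

Now let $j\geq p(p+1)/2$, and put $e=v(j)$, $w=v(k+1)$ and $e'=\max\{e,2\}$. By \eqref{euler} and the inclusion $pM\subseteq\g$, it suffices to prove that $\nu(j,k)>e+w$ for all $k$. So assume that $k+1\leq(e+w+1)s$. We must show that
\begin{equation}\label{goal}
j-1>k(s-1)+2s(e+w).
\end{equation}
First, $w<e'$. Otherwise $w\geq2$ and $p^{w}\leq k+1\leq(2w+1)s<(w+\frac12)p$, which is false for $p\geq5$.

Suppose that $j<p^{2}$, so $e,w\leq1$. If $w=0$ then $k<2s$. If $w=1$ then $k+1$ is a multiple of $p$ not exceeding $3s$, so $k=2s$. In both cases the right side of \eqref{goal} is at most $2s^{2}+2s$, while $j-1\geq 2s^{2}+3s$.

Suppose that $j\geq p^{2}$. Then $j\geq p^{e'}$ and $e+w+1\leq2e'$. The right side of \eqref{goal} is less than
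\[2e's(s-1)+4e's=\frac{e'(p^{2}-1)}2\leq p^{e'}-1\leq j-1.\]

\medskip
\noindent\emph{Step 3. All coefficients of $C(X,Y)$ lie in $\g$.}

Otherwise, let $n\geq2$ be least such that the reduction $f$ of $C_{n}$ modulo $\g$ is nonzero. Thus $f(X,Y)$ is a polynomial with coefficients in $\Q_{p}\g/\g$. If $T=\sum T_{i}$ and $T'=\sum T'_{i}$ are series without constant term whose parts of degree less than $n$ have coefficients in $\g$, then the part of degree $n$ of $C(T,T')$ is congruent to $T_{n}+T'_{n}+C_{n}(T_{1},T'_{1})$ modulo $\g$.

Let $Z=\sum\zeta_{i}b_{i}$ be a third generic element. Apply the last remark to the associativity of $C$ and, using Step 1, to the identity $C(X,Y)=C(e^{\ad X}Y,X)$. This gives
\begin{equation}\label{cocycle}
f(X,Y)+f(X+Y,Z)=f(Y,Z)+f(X,Y+Z),\qquad f(X,Y)=f(Y,X).
\end{equation}
Also $f(iX,i'X)=0$ for all integers $i,i'$.

The part of $C(X,Y)$ linear in $Y$ is $U(-\ad X)^{-1}Y$. By Step 1, $f$ has no terms of degree $1$ in $\eta$. Taking the terms of degree $1$ in $\zeta$ in \eqref{cocycle} now gives $\partial f/\partial\eta_{i}=0$ for all $i$, and by symmetry $\partial f/\partial\xi_{i}=0$. So every exponent in every monomial of $f$ is divisible by $p$. In particular $p\mid n$. Also $n\neq p$, because $f(X,0)=f(0,Y)=0$.

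Consider pairs $(T,\alpha)$ with $T\in\Z X+\Z Y$ and $\alpha\in(\Q_{p}\g/\g)[\xi,\eta]$. By \eqref{cocycle}, the operation
\[(T,\alpha)+(T',\alpha')=(T+T',\ \alpha+\alpha'+f(T,T'))\]
is associative and commutative. The sum of $q$ copies of $(T,\alpha)$ is $(qT,q\alpha)$. Computing the sum of $q$ copies of $(X,0)+(Y,0)$ in two ways, we get $qf(X,Y)=f(qX,qY)=q^{n}f(X,Y)$. Taking for $q$ a primitive root modulo $p$ shows that $p-1\mid n-1$.

Hence $n\equiv p\pmod{p(p-1)}$, and so $n\geq p^{2}$. By symmetry $f$ contains a monomial whose degree $j$ in $\xi$ is at least $p^{2}/2$. Since $p\mid j$, we have $j\geq p(p+1)/2$. This contradicts Step 2.

\medskip
\noindent\emph{Step 4. The coefficients tend to $0$.}

The bound \eqref{nu} now holds for every $n$. A coefficient of degree $j$ in $\xi$ therefore has valuation at least $\min_{k}\big(\nu(j,k)-v(k+1)\big)-v(j)$. For $k\leq(j-1)/(2s)$ we have $\nu(j,k)\geq(j-1)/(4s)$, and for larger $k$ we have $\nu(j,k)\geq k/s-1$. Since $v$ grows at most logarithmically, the bound tends to infinity with $j$. Finally $C_{n}(X,Y)=(-1)^{n-1}C_{n}(Y,X)$, so it suffices to consider $j\geq n/2$.
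\end{proof}

We return to Notation 1.

\begin{corollary}\label{criterion}
Let $\g$ be a Lie lattice of $r$-small elements with $K\subseteq\g\subseteq\R$. If $(\ad x)^{2r}\g\subseteq p\g+K$ for all $x\in\g$, then $\g$ is integrable.
\end{corollary}
\begin{proof}
Take $M=\g+p^{-1}K$ in Theorem \ref{bch}, and use Lemma \ref{adj}(1) and $2r\leq s$.
\end{proof}

\begin{lemma}\label{group}
Let $\g\subseteq\R$ be an integrable Lie lattice of small elements. Then $\exp\g$ is a group. If $\h$ is a sublattice of index $p$ such that $\exp\h$ is a group, and $x\in\g\setminus\h$, then $\exp\g$ is generated by $\exp\h$ and $e^{x}$.
\end{lemma}
\begin{proof}
Since $\rho<p$, all coefficients of $X^{\rho}$ map $F$ into $pF$. Hence the coefficients of $e^{X}$ are integral and tend to $0$. The formal identity $e^{C(X,Y)}=e^{X}e^{Y}$ can therefore be evaluated at any point of $\g\times\g$, and $\exp\g$ is a group isomorphic to $(\g,C)$.

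As $C$ has integral coefficients, it induces a group law on $\g/p\g$ for which reduction is a homomorphism. The subgroup $\h$ is the full preimage of $\h/p\g$, so it has index $p$ in $(\g,C)$.
\end{proof}

\section{Passage from braces to pre-Lie rings}

{\bf Notation 3.} In this section $A$ is a brace of $p$-power order satisfying (R) or (E). Let $G=\{g_{a}:a\in A\}$ and $G_{j}=\{g_{a}:a\in p^{j}A\}$. The latter is the stabiliser of $1$ in the action of $G$ on $\hat A/p^{j}A$. Let $\G$ and $\G_{1}$ be the full preimages of $G$ and $G_{1}$ in $1+\R$. They are pro-$p$ groups containing $1+K$ as an open normal subgroup, and their elements have the form $e^{x}$ with $x$ small. Let $S$ be the $\Z_{p}$-span of $\log\G$, and let $P=\log\G_{1}$. By \eqref{value} and the regularity of $G$, for $x\in\log\G$ we have
\begin{equation}\label{test}
x(1)\in N\iff x\in K,\qquad x(1)\in pF\iff x\in P.
\end{equation}

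Our aim is to prove that $\log\G$ is a Lie lattice. Under other hypotheses, the equality $G_{j}=G^{p^{j}}$ below appears in \cite{passage,nonLazard}.

\begin{lemma}\label{powers}
We have $S(1)=F$, and $G_{j}=G^{p^{j}}$ for $j\geq1$. Moreover $[G_{1},G_{1}]\subseteq G_{2}$, and $\G_{1}$ acts trivially on $\hat F/p\hat F$ and on $N/pN$.
\end{lemma}
\begin{proof}
Put $\Omega(a)=\Log(g_{a})(1)$. For $a\in A^{i}$, Lemma \ref{series} gives $\Omega(a)\in a+A^{i+1}+pA$. Since $A$ is left nilpotent, the elements $\Omega(a)$ span $A/pA$. Hence $S(1)=F$.

If $g=e^{x}\in\G$, then $g^{p^{j}}-1=p^{j}U(p^{j}x)x$. Thus $G^{p^{j}}$ acts trivially on $\hat A/p^{j}A$ and on $\ann(p)$, and in particular $G^{p^{j}}\subseteq G_{j}$. It follows that $g_{a}\mapsto a+p^{j+1}A$ is a homomorphism $G^{p^{j}}\to p^{j}A/p^{j+1}A$. It sends $g_{a}^{p^{j}}$ to the class of $p^{j}\Omega(a)$, so it is onto. Therefore $G_{j}=G^{p^{j}}G_{j+1}$, and downward induction gives $G_{j}=G^{p^{j}}$. For $j=1$ the homomorphism has kernel $G_{2}$ and abelian image.
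\end{proof}

\begin{proposition}\label{potent}
The set $P$ is a Lie lattice. Under {\rm (R)}, so is $\log\G$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be $\G_{1}$ or $\G$. It is finitely generated, being a closed subgroup of $\mathrm{GL}(\hat F)$. It is torsion-free, since $\log$ is injective on $\Gamma$ and $\log g^{p}=p\log g$. The map $\log$ carries the two limits in (F2) to the sum and the commutator of operators. So it suffices to prove that $\gamma_{p-1}(\Gamma)\subseteq\Gamma^{p}$. Recall that $1+pK\subseteq\Gamma^{p}$. Since $K^{2}\subseteq pK$, we have isomorphisms of $\Gamma$-modules
\[(1+K)/(1+pK)\cong K/pK\cong\Hom(\hat F/p\hat F,N/pN).\]

Let $\Gamma=\G_{1}$. By Lemma \ref{powers}, $\gamma_{2}(\Gamma)\subseteq\Gamma^{p}(1+K)$ and $\Gamma$ acts trivially on $K/pK$. Hence $\gamma_{3}(\Gamma)\subseteq\Gamma^{p}$.

Now let $\Gamma=\G$ and $3d<p$, and put $c=\max\{2,d\}$. The group $G/G^{p}$ has order $p^{d}$, so $\gamma_{c}(\Gamma)\subseteq\Gamma^{p}(1+K)$. The spaces $\hat F/p\hat F$ and $N/pN$ have series of lengths $d+1$ and $d$ with trivial action on the factors, so $K/pK$ has such a series of length $2d$. Hence $\gamma_{c+2d}(\Gamma)\subseteq\Gamma^{p}$, and $c+2d\leq p-1$.
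\end{proof}

For condition (E) we first work modulo $p$. The next lemma is in the spirit of Nori's results \cite{Nori}, but it allows spaces of any dimension.

\begin{lemma}\label{modp}
Let $Q$ be a finite-dimensional space over $\F_{p}$, and let $Q_{0}$ be a subspace of codimension at most $1$. Let $\Gamma\leq\mathrm{GL}(Q)$ satisfy $(g-1)Q\subseteq Q_{0}$ and $(g-1)^{r}Q_{0}=0$ for all $g\in\Gamma$. Then the elements $\log g=-\sum_{k=1}^{p-1}(1-g)^{k}/k$, for $g\in\Gamma$, form a Lie subalgebra of $\End(Q)$.
\end{lemma}
\begin{proof}
We use induction on $\dim Q$, the case $\dim Q\leq1$ being trivial. Since $\Gamma$ is a $p$-group, we may shrink $Q_{0}$ so that it has codimension $1$.

In this proof only, apply Notation 1 to the abelian group $Q_{0}$. Then $N=pF$, $\R=\E$ and $K=p\E$, and we may identify $Q$ with $\hat F/p\hat F$. Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $1+\E$. By Lemma \ref{series}, $\log\widetilde\Gamma$ reduces modulo $p$ to $\log\Gamma$. By induction $\log(\Gamma|_{Q_{0}})$ is a subspace, so every element of the span of $\log\widetilde\Gamma$ is $r$-small.

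Choose a chain of normal subgroups from $1+K=\exp K$ to $\widetilde\Gamma$, each of index $p$ in the next. Let $H<H'$ be consecutive terms, and assume that $\h=\log H$ is a Lie lattice. Pick $e^{x}\in H'\setminus H$. Then $\h$ has index $p$ in $\h'=\h+\Z_{p}x$. By Lemma \ref{adj}(3), $[x,\h]\subseteq\h$, so $\h'$ is a Lie lattice. It is integrable by Lemma \ref{adj}(1) and Corollary \ref{criterion}, since $K=p\E$. Lemma \ref{group} gives $\exp\h'=H'$. Ascending the chain, we conclude that $\log\widetilde\Gamma$ is a Lie lattice.
\end{proof}

\begin{proposition}\label{engel}
Under {\rm (E)}, the set $\log\G$ is a Lie lattice.
\end{proposition}
\begin{proof}
Lemma \ref{modp}, applied to $F/pF$ and $N/pN$, shows that all elements of $S$ are $r$-small. Applied to $\hat F/p\hat F$, it shows that $\log H+p\E$ is a Lie lattice for every subgroup $H$ of $\G$.

\medskip
\noindent\emph{Step 1. We have $P=pS+K$ and $[S,P]\subseteq P$.}

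The lattice $P$ contains $K$ and $p\log\G$, hence it contains $pS+K$. By \eqref{test},
\begin{equation}\label{same}
\text{two elements of $P$ with the same value at $1$ are congruent modulo $K$.}
\end{equation}
Since $P(1)\subseteq pF=pS(1)$, it follows that $P=pS+K$ and $P(1)=pF$.

Let $x\in\log\G$. As $\G_{1}$ is normal, $u_{x}P\subseteq P$. For $y\in S$, Lemma \ref{adj}(1) shows that the value of $u_{x}^{2r}(py)$ at $1$ lies in $p^{2}F=pP(1)$. By \eqref{same}, $u_{x}^{2r}P\subseteq pP+K$. Lemma \ref{adj}(3) now gives $[x,P]\subseteq P$.

\medskip
Choose a chain of normal subgroups of $\G$ from $\G_{1}$ to $\G$, each of index $p$ in the next. Let $H<H'$ be consecutive terms, and assume that $\h=\log H$ is a Lie lattice. This holds for $H=\G_{1}$ by Proposition \ref{potent}. Pick $e^{x}\in H'\setminus H$ and put $\h'=\h+\Z_{p}x$. It suffices to prove that $\h'$ is a Lie lattice with $\exp\h'=H'$. Let $\Theta$ denote either $u_{x}$ or one of the operators $\ad z$ with $z\in\h'$.

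\medskip
\noindent\emph{Step 2. We have $\Theta S\subseteq\h+p\E$ and $\Theta^{2r-1}S\subseteq p\E$.}

By normality and Lemma \ref{adj}(3), the lattices $\h+p\E\subseteq\log H'+p\E$ are invariant under $\ad y$ for all $y\in S$. Their quotient has order at most $p$, and $\ad y$ acts nilpotently on it, hence as zero. Thus $[\h',S]\subseteq\h+p\E$. Together with Lemma \ref{adj}(2), this proves both claims for $\Theta=\ad z$.

Since $(\ad x)^{2r}\E\subseteq p\E$ and $4r\leq p-1$, the operator $U(\ad x)$ preserves $\E$ and acts on $\E/p\E$ as a polynomial in $\ad x$. So both claims also hold for $u_{x}=U(\ad x)\ad x$.

\medskip
\noindent\emph{Step 3. We have $\Theta P\subseteq p\h+K$.}

Clearly $\Theta K\subseteq K$. Let $y\in S$. As $\h(1)\supseteq P(1)=pF$, Step 2 gives $y'\in\h$ with $(\Theta y)(1)=y'(1)$. By Step 1, both $\Theta(py)$ and $py'$ lie in $P$. By \eqref{same}, they are congruent modulo $K$.

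\medskip
\noindent\emph{Step 4. Conclusion.}

By \eqref{test}, $\h\cap p\E\subseteq P$. Since $u_{x}\h\subseteq\h$, Step 2 gives $u_{x}^{2r-1}\h\subseteq P$, and Step 3 gives $u_{x}^{2r}\h\subseteq p\h+K$. By Lemma \ref{adj}(3), $[x,\h]\subseteq\h$. Thus $\h'$ is a Lie lattice and $[\h',\h']\subseteq\h$.

For $z\in\h'$ we now have $(\ad z)^{2r-1}\h'\subseteq\h\cap p\E\subseteq P$, and therefore $(\ad z)^{2r}\h'\subseteq p\h+K$. Corollary \ref{criterion} and Lemma \ref{group} give $\exp\h'=H'$.
\end{proof}

\begin{theorem}\label{topreLie}
Let $A$ be a brace of $p$-power order satisfying {\rm (R)} or {\rm (E)}. Then $\Omega(a)=\Log(g_{a})(1)$ defines a permutation of $A$, and the formula
\[\Omega(a)\cdot b=\Log(g_{a})(b)\]
defines a left nilpotent pre-Lie ring $(A,+,\cdot)$.
\end{theorem}
\begin{proof}
By Propositions \ref{potent} and \ref{engel}, $\Log G=(\log\G)/K$ is a Lie subring of $\Hom(\hat A,A)$. It has $|A|$ elements by Proposition \ref{natural}. Evaluation at $1$ is injective on it by \eqref{test}, hence bijective, so we obtain a pre-Lie ring. Its left multiplications are small, hence nilpotent. Engel's theorem, applied to each $p^{i}A/p^{i+1}A$, shows that it is left nilpotent.
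\end{proof}

\section{From pre-Lie rings back to braces}

\begin{theorem}\label{tobrace}
Let $A$ be a left nilpotent pre-Lie ring of $p$-power order satisfying {\rm (R)} or {\rm (E)}. Then $W(a)=\Exp(L_{a})(1)-1$ defines a permutation of $A$, and the formula
\[W(a)\circ b=W(a)+\Exp(L_{a})(b)\]
defines a brace $(A,+,\circ)$. Moreover, the preimage $\g$ of $\{L_{a}:a\in A\}$ in $\R$ satisfies $(\ad x)^{p-2}\g\subseteq p\g$ for all $x\in\g$.
\end{theorem}
\begin{proof}
Evaluation at $1$ identifies $\g/K$ with $A$. In particular $\g\cap p\E=p\g+K$.

Assume (R), and put $c=\max\{2,d\}$. Any product of $d$ elements of $\g$ maps $F$ into $pF$ and $N$ into $pN$. As in Lemma \ref{adj}(1), any product of $2d$ operators $\ad x$ with $x\in\g$ maps $\E$ into $p\E$ and $K$ into $pK$. So $\g/(p\g+K)$ is a nilpotent Lie algebra of dimension $d$, and $\gamma_{c}(\g)\subseteq p\g+K$. Therefore $\gamma_{p-1}(\g)\subseteq\gamma_{c+2d}(\g)\subseteq p\g$. It follows that $\gamma_{n}(\g)\subseteq p^{\lfloor(n-1)/(p-2)\rfloor}\g$ for all $n$, and $\g$ is integrable by (F1).

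Assume (E). By Lemma \ref{adj}(2), $(\ad x)^{2r-1}\g\subseteq p\g+K$ for $x\in\g$. So $\g$ is integrable by Corollary \ref{criterion}. Lemma \ref{adj}(1) gives $(\ad x)^{4r-1}\g\subseteq p\g$, and $4r-1\leq p-2$.

In both cases $\exp\g$ is a group by Lemma \ref{group}. Its image $\{\Exp(L_{a}):a\in A\}$ is then a group of order $|A|$. By \eqref{value} the stabiliser of $1$ is trivial, so this group acts regularly on $1+A$.
\end{proof}

We call $(A,\circ)$ the \emph{group of flows} of $(A,+,\cdot)$, since the formula is that of \cite{AG,passage} with $\Exp$ in place of the truncated exponential.

\medskip
\emph{Remark.} Suppose that $A^{[3]}=0$, and let $x$ lift $L_{a}$. Then $x^{3}\in K$, so for $k\geq3$ we have $x^{k}\in p^{\lfloor(k-3)/\rho\rfloor}K\subseteq k!\,K$. Hence $\Exp(L_{a})=1+L_{a}+\frac12L_{a}^{2}$ and $W(a)*b=a\cdot b=W(a)\cdot b$. This is property (b) of Theorem \ref{sharp}.

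\section{The two passages are mutually inverse}

{\bf Proof of Theorem \ref{main}.} In the affine description, Theorem \ref{topreLie} replaces a set of operators by its image under $\Log$, and Theorem \ref{tobrace} replaces a set of operators by its image under $\Exp$. Both constructions preserve (R), since the additive group is unchanged. Both preserve (E), since a small operator $x$ is $r$-small exactly when $\Exp(x)-1$ is. By Proposition \ref{natural} they are mutually inverse.

\medskip
\emph{Part 1.} Let $\varphi:A\to A'$ be additive. It is a homomorphism of pre-Lie rings if and only if for every $a\in A$ there is $a'\in A'$ with $\varphi L_{a}=L_{a'}\varphi$; evaluation at $1$ then forces $a'=\varphi(a)$. In the same way, it is a homomorphism of braces if and only if for every $a\in A$ there is $a'\in A'$ with $\varphi g_{a}=g_{a'}\varphi$. The two conditions are equivalent by Proposition \ref{natural}.

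\medskip
\emph{Part 2.} Let $A^{i}$ denote the left series of the pre-Lie ring, and let $\g$ be as in Theorem \ref{tobrace}. Put $B_{0}=\hat F$, and for $i\geq1$ let $B_{i}$ be the preimage of $A^{i}$ in $F$. Then $B_{i+1}=\g B_{i}+N$. We claim that
\begin{equation}\label{second}
(e^{x}-1-x)B_{i}\subseteq B_{i+2}\qquad(x\in\g,\ i\geq0).
\end{equation}
We have $v((k+2)!)\leq\lfloor k/(p-2)\rfloor$. So the series $\sum_{k}t^{k}/(k+2)!$ preserves $\hat F$ when $t=x$, and preserves $\g$ when $t=\ad x$. The first fact gives \eqref{second} for $i=0$. The second shows that for $y\in\g$ we have $e^{\ad x}y=y+[x,y]+[x,[x,y']]$ with $y'\in\g$. If \eqref{second} holds for $i$, and $b\in B_{i}$, then modulo $B_{i+3}$
\[e^{x}yb=(e^{\ad x}y)(e^{x}b)\equiv yb+yxb+[x,y]b=yb+xyb.\]
This proves \eqref{second} by induction.

It follows that $A*A^{j}+A^{j+2}=A^{j+1}$ for all $j$. Using this for $j=i,i+1,\ldots$, together with left nilpotency, we get $A*A^{i}=A^{i+1}$. So the two left series coincide.

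\medskip
\emph{Part 3.} Assume (R). Let $J$ be an additive subgroup of $A$, with preimage $\tilde J$ in $F$, and let $x\in\g$. The characteristic polynomials of $x$ and $e^{x}-1$ on $F$ are congruent to $t^{d}$ modulo $p$. If one of these two operators preserves $\tilde J$, then by the Cayley-Hamilton theorem its $d$th power maps $\tilde J$ into $p\tilde J$. By Lemma \ref{series}, $U(x)=V(e^{x}-1)^{-1}$ is then an automorphism of $\tilde J$, so the other operator also preserves $\tilde J$. Thus the brace and the pre-Lie ring have the same left ideals.

Let $I$ and $J$ be left ideals, and let $x$ lift $L_{a}$. As $W(a)$ is the image of $U(x)x(1)$, we have $W(a)\in I$ if and only if $a\in I$. Also $(e^{x}-1)\tilde J=xU(x)\tilde J=x\tilde J$, that is, $W(a)*J=a\cdot J$. Hence $I*J=I\cdot J$. Taking $J=A$ shows that the ideals coincide, and induction on $i$ shows that the series $A^{(i)}$ and $A^{[i]}$ coincide. \hfill$\Box$

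\section{The bound on the rank}

The idea is that (a) and (b) force a certain derivation to act through its exponential, and that in large rank this exponential fails to be an automorphism.

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.} Suppose that such an assignment exists. Put $m=\lceil(p+2)/3\rceil$. Then $m+1\leq d$ and $m\leq(p-1)/2$.

\medskip
\noindent\emph{Step 1. The exponential is forced.} Let $Y$ be a lattice of rank at most $m$, and let $D\in\End(Y)$ be nilpotent modulo $p$. Consider the left nilpotent pre-Lie ring
\[P_{n}(Y,D)=(\Z/p^{n})z\oplus Y/p^{n}Y,\qquad (iz+y)\cdot(jz+y')=iDy'.\]
By (a) and (b), the operation $*$ is zero on each of the two summands. The projection onto the first summand is a homomorphism, so $*$ takes its values in the second. Hence $\alpha(y)=\lambda_{z}(y)$ and $\beta(y)=y*z$ are additive maps of $Y/p^{n}Y$ to itself. For $\beta$ we use $y+y'=y\circ y'$ and $(y\circ y')*z=y*z+y'*z+y*(y'*z)$.

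By (a), these maps are compatible as $n$ varies. They define $\alpha_{D}\in\Aut(Y)$ and $\beta_{D}\in\End(Y)$, which are natural with respect to linear maps intertwining the operators $D$. For a positive integer $k$, the homomorphism $P_{n}(Y,kD)\to P_{n}(Y,D)$ given by $z\mapsto kz$, $y\mapsto y$ shows that
\[\alpha_{kD}=\alpha_{D}^{k},\qquad \beta_{kD}=k\beta_{D}.\]

Property (b) applies to $P_{2j}(\Z_{p},p^{j})$. It gives $\alpha_{p}^{p^{j-1}}\equiv1+p^{j}$ and $p^{j-1}\beta_{p}\equiv0$ modulo $p^{2j}$, for all $j\geq1$. Taking logarithms and letting $j$ grow, we get $\alpha_{p}=e^{p}$ and $\beta_{p}=0$. By naturality, applied to eigenvectors,
\begin{equation}\label{forced}
\alpha_{D}=e^{D}\quad\text{and}\quad\beta_{D}=0
\end{equation}
whenever $D$ is diagonalisable over $\Q_{p}$ with eigenvalues that are positive integer multiples of $p$.

\medskip
\noindent\emph{Step 2. A deformation.} Let $Y=\Z_{p}[t]/\big(\prod_{i=1}^{m}(t-(2i-1)p)\big)$, and let $D$ be multiplication by $t$. Then \eqref{forced} applies. On the lattice $\mathcal B$ of bilinear maps $Y\times Y\to Y$ define
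\[(\delta T)(y,y')=DT(y,y')-T(Dy,y')-T(y,Dy').\]
The eigenvalues of $\delta$ are odd multiples of $p$, so $p^{l}\delta^{-1}\mathcal B\subseteq\mathcal B$ for some $l\geq1$. Given any $T_{0}\in\mathcal B$, put $T=p^{2l}\delta^{-1}T_{0}\in p^{l}\mathcal B$, and define
\[A=(\Z/p^{2l})z\oplus Y/p^{2l}Y,\qquad (iz+y)\cdot(jz+y')=iDy'+T(y,y').\]
Modulo $p^{2l}$, the map $D$ is a derivation of $T$, and every expression involving $T$ twice vanishes. Hence $A$ is a pre-Lie ring. It is left nilpotent and has rank $m+1$.

In the corresponding brace, $*$ again vanishes on the first summand and takes its values in the second. For $y,y'$ in the second summand we have the following.
\begin{itemize}
\item $y*y'=T(y,y')$, by (b) applied to this subring.
\item $\lambda_{z}(y)\equiv e^{D}y$ and $y*z\equiv0$ modulo $p^{l}$, because $A/p^{l}A=P_{l}(Y,D)$.
\item $\lambda_{z}(p^{l}y)=e^{D}(p^{l}y)$, because $z\mapsto z$, $y\mapsto p^{l}y$ is a homomorphism $P_{2l}(Y,D)\to A$.
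\end{itemize}
The conjugate $y_{1}=z\circ y\circ(-z)=\lambda_{z}(y-y*z)$ is therefore congruent to $e^{D}y$ modulo $p^{l}$. Applying $\lambda_{z}\lambda_{y}=\lambda_{y_{1}}\lambda_{z}$ to $y'$ gives
\[e^{D}T(y,y')\equiv T(e^{D}y,e^{D}y')\pmod{p^{2l}}.\]
This says that $(e^{\delta}-1)T=p^{2l}U(\delta)T_{0}$ lies in $p^{2l}\mathcal B$. As $T_{0}$ was arbitrary, $U(\delta)\in\End(\mathcal B)$.

\medskip
\noindent\emph{Step 3. The contradiction.} Write $\delta=\delta_{1}-\delta_{2}-\delta_{3}$, according to the three terms in its definition. The $\delta_{i}$ commute, and $\delta_{i}^{m}\in p\End(\mathcal B)$. The module $\mathcal B/p\mathcal B$ is free of rank one over $\F_{p}[t_{1},t_{2},t_{3}]/(t_{1}^{m},t_{2}^{m},t_{3}^{m})$, with $t_{i}$ acting as $\delta_{i}$. Since $p-1\leq3(m-1)$, and the multinomial coefficients of degree $p-1$ are prime to $p$, the operator $\delta^{p-1}$ is nonzero modulo $p$.

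For $k\geq2p-1$ the valuation of $\delta^{k}$ is an integer greater than
\[\frac km-3\geq\frac{2k}{p-1}-3\geq\frac{k}{p-1}-1\geq v((k+1)!)-1,\]
so $\delta^{k}/(k+1)!$ is integral. The terms of $U(\delta)$ with $k<p-1$ are also integral. Therefore
\[pU(\delta)\equiv\delta^{p-1}\sum_{i=0}^{p-1}\frac{p}{(p+i)!}\,\delta^{i}\pmod{p\End(\mathcal B)}.\]
The sum is invertible, because its coefficients are units and $\delta$ is nilpotent modulo $p$. So $pU(\delta)$ is nonzero modulo $p$, which contradicts Step 2. \hfill$\Box$

\section{An application to Hopf-Galois structures}

In \cite{passage}, pre-Lie rings were used to construct the Hopf-Galois structures of degree $p^{n}$ coming from right nilpotent braces, for $p>(n+1)^{n+1}$. In small rank, Theorem \ref{main} accounts for all structures of a given abelian type, in every degree $p^{n}$.

\begin{corollary}
Let $p\geq5$, let $A$ be a finite abelian $p$-group of rank less than $p/3$, and let $\Gamma$ be a group of order $|A|$. The number of Hopf-Galois structures of type $A$ on a Galois extension with group $\Gamma$ is
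\[\sum\frac{|\Aut(\Gamma)|}{|\Aut(A,+,\cdot)|},\]
where the sum runs over the isomorphism classes of left nilpotent pre-Lie rings $(A,+,\cdot)$ whose group of flows is isomorphic to $\Gamma$.
\end{corollary}
\begin{proof}
By Byott's formula \cite{By}, this number is $|\Aut(\Gamma)|/|\Aut(A,+)|$ times the number of regular subgroups of the holomorph of $A$ which are isomorphic to $\Gamma$. By Theorem \ref{main}, these subgroups correspond to the left nilpotent pre-Lie products on $A$ whose group of flows is isomorphic to $\Gamma$. Each isomorphism class contains $|\Aut(A,+)|/|\Aut(A,+,\cdot)|$ such products.
\end{proof}

\end{document}
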